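\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator\des{des}
\DeclareMathOperator\odes{odes}
\DeclareMathOperator\asc{asc}
\DeclareMathOperator\plat{plat}
\DeclareMathOperator\per{per}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\artanh{artanh}
\newcommand{\QQ}{\overline{\mathcal{Q}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\oP}{\overline{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{Real roots for weighted descents on quasi-Stirling permutations\\ and labeled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

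\maketitle

\begin{abstract}
Elizalde proved that the descent polynomials of quasi-Stirling permutations have only real roots. We show that these polynomials are specializations of Gessel's polynomial, which counts labeled binary trees by left and right ascents and descents, and we extend Gessel's polynomial to quasi-Stirling permutations of an arbitrary multiset, with two variables for every copy of every letter.

Our main theorem implies that the descent variable of this polynomial has only real roots for every multiset and every choice of nonnegative weights. This remains true after prescribing how many edges of each kind the tree has. The proof rests on a statement about permanents: if $P$ and $Q$ are nonnegative matrices with increasing and decreasing columns, respectively, then the permanent of $P+tQ$ has only real roots.

We also prove two multivariate stability theorems, and we show that the natural common strengthening of our results is false: Gessel's polynomial is not stable for trees with $9$ vertices, nor for any sufficiently large number of vertices.
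\end{abstract}

\section{Introduction}

\subsection{Quasi-Stirling permutations}

Let $[n]=\{1,\dots,n\}$, and let $M=\{1^{k_1},\dots,n^{k_n}\}$ be the multiset with $k_p\ge1$ copies of each $p\in[n]$. A permutation of $M$ is {\em quasi-Stirling} if it has no subsequence of the form $pvpv$ with $p\ne v$. We write $\QQ_M$ for the set of these permutations, and $\QQ^k_n$ when all the multiplicities equal $k$. The case $k=2$ was introduced by Archer, Gregory, Pennington and Slayden~\cite{AGPS}, and it contains the Stirling permutations of Gessel and Stanley~\cite{GS}.

After adding a $0$ at both ends of $\pi$, let $\asc(\pi)$, $\des(\pi)$ and $\plat(\pi)$ count the pairs of adjacent entries that increase, decrease and are equal, respectively. Set
$$\oP^{(k)}_n(q,t,u)=\sum_{\pi\in\QQ^k_n}q^{\asc(\pi)}t^{\des(\pi)}u^{\plat(\pi)},\qquad \oQ_n(t)=\oP^{(2)}_n(1,t,1).$$
Elizalde~\cite{Eli} found the generating function of these polynomials, and he proved that $\oQ_n(t)$ has leading coefficient $(n+1)^{n-1}$ and only real roots. Real-rootedness was known for Eulerian polynomials by work of Frobenius, and for Stirling permutations by work of Brenti~\cite{Bre} and B\'ona~\cite{Bon}. Yan and Zhu~\cite{YZ} extended Elizalde's theorem to all multisets; see also~\cite{YYHZ,FL}.

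A polynomial is {\em stable} if it does not vanish when all its variables have positive imaginary part. For Stirling permutations, Haglund and Visontai~\cite{HV} found stable refinements with separate variables for each letter. The results on quasi-Stirling permutations quoted above give all the permutations the same weight. Our aim is to find out how much of the real-rootedness survives when weights are allowed.

\subsection{Ascents and descents on labeled trees}

In a {\em labeled $k$-ary tree} on $[n]$, each vertex has $k$ numbered slots, each holding at most one child. An edge is an {\em ascent} if the child is larger than the parent, and a {\em descent} otherwise. Give weight $a_i$ to each ascent in slot $i$ and weight $b_i$ to each descent in slot $i$, and let
$$B^{(k)}_n(a_1,b_1,\dots,a_k,b_k)$$
be the sum over all trees of the product of the edge weights. The polynomial $B_n=B^{(2)}_n$ was introduced by Gessel in the 1990s. Its specializations include the Eulerian and Narayana polynomials, as well as the numbers of regions of the braid, Linial, Shi, semiorder and Catalan arrangements. We refer to Gessel, Griffin and Tewari~\cite{GGT} for its history, to Bernardi~\cite{Ber} for the connection with arrangements, and to Tewari~\cite{Tew} for general $k$.

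We will see in Lemma~\ref{lem:bridge} that $\oP^{(k)}_n$ is also a specialization of $B^{(k)}_n$. In particular,
\begin{equation}\label{eq:QB}
\oQ_n(t)=t\,B_n(t,t,1,t).
\end{equation}
Thus, it is natural to look for a single theorem about the zeros of $B^{(k)}_n$ that explains the real roots of its specializations.

\subsection{Main results}

We work with an arbitrary multiset $M$. A {\em slot} is a pair $c=(p,i)$ with $p\in[n]$ and $i\in[k_p]$, which we think of as the position immediately after the $i$th copy of $p$. Let $C$ be the set of slots. The slot $(p,i)$ is {\em occupied} in $\pi\in\QQ_M$ if the $i$th copy of $p$ is immediately followed by the first copy of some letter $v$. An occupied slot is an {\em opening ascent} if $p<v$, and an {\em opening descent} if $p>v$. Exactly $n-1$ slots are occupied, and we denote the number of opening descents by $\odes(\pi)$.

Given vectors $\ba=(a_c)_{c\in C}$ and $\bb=(b_c)_{c\in C}$, define
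$$\wt_{\ba,\bb}(\pi)=\prod_{c\text{ opening ascent}}a_c\prod_{c\text{ opening descent}}b_c,\qquad B_M(\ba,\bb)=\sum_{\pi\in\QQ_M}\wt_{\ba,\bb}(\pi).$$
For instance, the weight of $31132442$ is $b_{(3,1)}b_{(3,2)}a_{(2,1)}$. If all the multiplicities equal $k$ and the weights of $(p,i)$ depend only on $i$, then $B_M=B^{(k)}_n$, by the bijection in Section~\ref{sec:bij}.

A {\em constraint} $\D$ consists of a partition of $C$ into blocks $D_1,\dots,D_s$, together with integers $0\le d_l\le|D_l|$ whose sum is $n-1$. Let $\QQ^\D_M$ be the set of $\pi\in\QQ_M$ having exactly $d_l$ occupied slots in $D_l$ for every $l$, and let $B^\D_M(\ba,\bb)$ be the sum of their weights. Taking $s=1$ imposes no restriction.

By convention, constant polynomials, including $0$, count as having only real roots.

\begin{theorem}\label{thm:main}
Let $\ba,\bb,\ba',\bb'$ be nonnegative vectors such that
\begin{equation}\label{eq:hyp}
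a_c\ge b_c\quad\text{and}\quad a'_c\le b'_c\qquad\text{for all }c\in C.
\end{equation}
Then, for every constraint $\D$, the polynomial $B^\D_M(\ba+t\ba',\bb+t\bb')$ has only real roots.
\end{theorem}

Condition~\eqref{eq:hyp} is automatic when $\bb=\ba'=0$, so we obtain a statement with no hypothesis on the weights other than nonnegativity.

\begin{corollary}\label{cor:weights}
For every multiset $M$, every constraint $\D$, and all nonnegative vectors $\ba$ and $\bb$, the polynomial
$$\sum_{\pi\in\QQ^\D_M}\wt_{\ba,\bb}(\pi)\,t^{\odes(\pi)}$$
has only real roots.
\end{corollary}

By Equation~\eqref{eq:QB}, the real-rootedness of $\oQ_n(t)$ is the instance of Theorem~\ref{thm:main} where $(a_1,b_1,a_2,b_2)=(0,0,1,0)$ and $(a'_1,b'_1,a'_2,b'_2)=(1,1,0,1)$. We also prove two multivariate statements, in the spirit of~\cite{HV}. Here $\one$ denotes a vector of ones.

\begin{theorem}\label{thm:stable}
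The polynomial $B_M(\one,\bb)$ is stable in the variables $b_c$ for every $M$, and the polynomial $\oP^{(k)}_n(q,t,u)$ is stable for all $n,k\ge1$.
\end{theorem}

These results suggest that $B_n$ itself could be stable, in which case Condition~\eqref{eq:hyp} would be superfluous for binary trees. It is not.

\begin{theorem}\label{thm:notstable}
For $n=9$, and for all sufficiently large $n$, there is some $\delta\in(0,1)$ such that
$$B_n(t+2+2\delta,\;t,\;t+2\delta,\;t+2)$$
has non-real roots. In particular, $B_n$ is not stable for these $n$.
\end{theorem}

In this example, the only part of Condition~\eqref{eq:hyp} that fails is the inequality $a_2\ge b_2$.

Let us be clear about the scope of the paper. The broadest open problem in this area asks whether the descent polynomial of the linear extensions of every labeled poset is unimodal or log-concave~\cite{Bre}; its roots need not be real~\cite{Bra,Ste}. We do not resolve that problem. Our theorems concern one family, namely weighted quasi-Stirling permutations and the equivalent labeled trees.

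\subsection{Structure of the paper}

In Section~\ref{sec:per} we express $B^\D_M$ as a permanent, using a product formula of E\u{g}ecio\u{g}lu and Remmel~\cite{ER}. In Section~\ref{sec:roots} we prove Theorem~\ref{thm:main}. The starting point is the monotone column permanent theorem of Br\"and\'en, Haglund, Visontai and Wagner~\cite{BHVW}, which allows the variable to be added equally to all the entries of a column. Weighted descents are not of this form, and the new step is Theorem~\ref{thm:pencil}, which handles pencils of monotone matrices. Theorems~\ref{thm:stable} and~\ref{thm:notstable} are proved in Section~\ref{sec:stable}, and Section~\ref{sec:further} lists some open problems.

\subsection{A bijection to trees}\label{sec:bij}

Let $\T_M$ be the set of rooted trees on $[n]$ in which the children of each vertex $p$ are placed in distinct slots among $(p,1),\dots,(p,k_p)$. The following encoding is the mirror image of the one in~\cite[Sec.~4.1]{Eli}, applied to a general multiset. If $T$ has root $p$, and $T_i$ is the possibly empty subtree in slot $(p,i)$, define recursively
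$$\omega(T)=p\,\omega(T_1)\,p\,\omega(T_2)\cdots p\,\omega(T_{k_p}).$$

\begin{lemma}\label{lem:bij}
The map $\omega:\T_M\to\QQ_M$ is a bijection. A vertex $v$ lies in slot $(p,i)$ of $T$ if and only if the first copy of $v$ immediately follows the $i$th copy of $p$ in $\omega(T)$.
\end{lemma}

\begin{proof}
A permutation of $M$ starting with $p$ can be written uniquely as $p\sigma_1p\sigma_2\cdots p\sigma_{k_p}$. It is quasi-Stirling if and only if each $\sigma_i$ is quasi-Stirling and no letter appears in two of these words, since a shared letter $v$ would create the subsequence $pvpv$. The first claim follows by induction. The second holds because $\omega(T_i)$, if non-empty, starts with the first copy of the root of $T_i$.
\end{proof}

Thus, opening ascents and opening descents of $\omega(T)$ correspond to ascents and descents of $T$.

\section{Weighted descents as a permanent}\label{sec:per}

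We need the following formula of E\u{g}ecio\u{g}lu and Remmel~\cite{ER}, who proved a more general identity bijectively. We include a short proof for completeness.

\begin{lemma}[\cite{ER}]\label{lem:ER}
Give an edge between a child $v$ and its parent $p$ the weight $x_p$ if $v>p$, and the weight $y_p$ if $v<p$. Then the total weight of all unordered rooted trees on $[n]$ is
$$\prod_{j=1}^{n-1}(x_1+\dots+x_j+y_{j+1}+\dots+y_n).$$
\end{lemma}

\begin{proof}
Denote the edge weight by $e(v,p)$, and let $L$ act on functions on $[n]$ by
$$(Lf)(v)=\sum_{p\ne v}e(v,p)\,(f(v)-f(p)).$$
By the matrix-tree theorem, the total weight is the sum of the principal minors of $L$ of size $n-1$, that is, the coefficient of $\lambda$ in $\det(\lambda I+L)$.

For $j\in[n-1]$, let $f_j$ be the indicator function of $\{j+1,\dots,n\}$, and write $X_j=x_1+\dots+x_j$ and $Y_j=y_{j+1}+\dots+y_n$. Then $(Lf_j)(v)$ equals $X_j$ if $v>j$, and it equals $-Y_j$ if $v\le j$. Hence
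$$L\one=0,\qquad Lf_j=(X_j+Y_j)f_j-Y_j\one.$$
The operator $L$ is therefore triangular in the basis $\one,f_1,\dots,f_{n-1}$, and $\det(\lambda I+L)=\lambda\prod_j(\lambda+X_j+Y_j)$.
\end{proof}

Let $A=(A_{j,c})$ be a matrix with rows indexed by $[r]$ and columns indexed by a finite set $C$. As before, a constraint $\D$ is a partition of $C$ into blocks $D_l$ with integers $0\le d_l\le|D_l|$, now adding up to $r$. Define
$$\per_\D(A)=\sum_f\prod_{j=1}^rA_{j,f(j)},$$
where $f$ ranges over the injections $[r]\to C$ whose image contains exactly $d_l$ elements of each $D_l$. With a single block, this is the usual permanent of a rectangular matrix.

The next lemma turns trees into weighted rook placements. A related correspondence between $k$-ary trees and rook placements was used by Tewari~\cite{Tew}.

\begin{lemma}\label{lem:per}
Let $A(\ba,\bb)$ be the matrix whose entry in row $j\in[n-1]$ and column $c=(p,i)\in C$ is $b_c$ if $j<p$, and $a_c$ if $j\ge p$. Then
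$$B^\D_M(\ba,\bb)=\per_\D(A(\ba,\bb)).$$
\end{lemma}

\begin{proof}
Introduce a variable $\xi_c$ for each slot, and substitute
$$x_p=\sum_{i=1}^{k_p}a_{(p,i)}\xi_{(p,i)},\qquad y_p=\sum_{i=1}^{k_p}b_{(p,i)}\xi_{(p,i)}$$
in Lemma~\ref{lem:ER}. On the side of the trees, each child now chooses a slot of its parent, and the exponent of $\xi_c$ is the number of children that choose $c$. For $S\subseteq C$, the coefficient of $\prod_{c\in S}\xi_c$ is therefore the total weight of the trees in $\T_M$ whose set of occupied slots is $S$.

On the other side, the $j$th factor of the product becomes $\sum_cA(\ba,\bb)_{j,c}\,\xi_c$. The same coefficient is then the sum of $\prod_jA(\ba,\bb)_{j,f(j)}$ over all bijections $f:[n-1]\to S$. Summing over the sets $S$ allowed by $\D$ and using Lemma~\ref{lem:bij} completes the proof.
\end{proof}

\section{Real roots}\label{sec:roots}

\subsection{Changing the direction of a line}

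Our first lemma transfers real-rootedness from lines in the direction $\one$ to lines in other directions. When $K$ is the whole space, it follows from G\r{a}rding's theory of hyperbolic polynomials~\cite{Gar}, and the idea of following the roots along a path is borrowed from that theory. The difference is that we assume nothing about the lines that miss $K$.

\begin{lemma}\label{lem:path}
Let $F$ be a nonzero homogeneous polynomial of degree $r$ on $\R^m$ with nonnegative coefficients. Let $K\subseteq\R^m$ be a convex set such that, for every $x\in K$, the polynomial $\tau\mapsto F(x+\tau\one)$ has only real roots. If $P$ and $Q$ are vectors with positive entries such that $P\in K$ and $-Q\in K$, then $F(P+tQ)$ has $r$ negative roots, counted with multiplicity.
\end{lemma}

\begin{proof}
For $\sigma\in[0,1]$, the point $(1-\sigma)P-\sigma Q$ belongs to $K$, so we can write
$$f(\tau,\sigma):=F\big((1-\sigma)P-\sigma Q+\tau\one\big)=F(\one)\prod_{j=1}^r(\tau-\tau_j(\sigma)),$$
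where $\tau_1(\sigma)\le\dots\le\tau_r(\sigma)$ are real and depend continuously on $\sigma$. Since $f(\tau,0)>0$ for $\tau\ge0$, all the $\tau_j(0)$ are negative. Since $f(\tau,1)=(-1)^rF(Q-\tau\one)\ne0$ for $\tau\le0$, all the $\tau_j(1)$ are positive. Consequently, each $\tau_j$ vanishes somewhere in $(0,1)$.

Suppose that exactly $\mu\ge1$ of the functions $\tau_j$ vanish at a point $\sigma_0\in(0,1)$. We claim that the polynomial $f(0,\sigma)$ has a zero of order at least $\mu$ at $\sigma_0$. Choose $\varepsilon>0$ so that $f(\tau,\sigma_0)$ has no nonzero root with $|\tau|\le\varepsilon$. For $\sigma$ close to $\sigma_0$, the sum of the squares of these $\mu$ roots equals
$$\frac1{2\pi i}\oint_{|\tau|=\varepsilon}\tau^2\,\frac{\partial f/\partial\tau}{f}\,d\tau .$$
This is an analytic function of $\sigma$ that vanishes at $\sigma_0$ and is nonnegative on both sides of $\sigma_0$, so it is $O((\sigma-\sigma_0)^2)$. As the roots are real, each one of them is $O(|\sigma-\sigma_0|)$, and the claim follows.

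It follows that $f(0,\sigma)$, which is nonzero at $\sigma=0$, has at least $r$ zeros in $(0,1)$ counted with multiplicity. Finally, $f(0,\sigma)=(1-\sigma)^rF(P+tQ)$ for $t=-\sigma/(1-\sigma)$, and $F(P+tQ)$ has degree $r$.
\end{proof}

\subsection{Pencils of monotone matrices}

We call a real matrix {\em increasing} if each of its columns is weakly increasing from top to bottom, and we define {\em decreasing} matrices similarly. The matrix of ones is denoted by $J$. The following result settled a conjecture of Haglund, Ono and Wagner~\cite{HOW}. It is stated in~\cite{BHVW} for decreasing matrices, which is equivalent because the permanent does not depend on the order of the rows.

\begin{theorem}[\cite{BHVW}]\label{thm:MCP}
If $A$ is an increasing square matrix, then the permanent of the matrix with entries $A_{j,c}+z_c$ is a stable polynomial in the variables $z_c$. In particular, $\per(A+\tau J)$ has only real roots.
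\end{theorem}

We first extend the last assertion to rectangular matrices with constraints.

\begin{lemma}\label{lem:rect}
If $A$ is an increasing or a decreasing matrix, then $\per_\D(A+\tau J)$ has only real roots for every constraint $\D$.
\end{lemma}

\begin{proof}
Reversing the rows if necessary, assume that $A$ is increasing, with $r$ rows. Let $E_1,\dots,E_{|C|-r}$ be a list in which each block $D_l$ appears $|D_l|-d_l$ times. Given a number $R>1$ that exceeds all the entries of $A$, append $|C|-r$ rows below $A$, where the $i$th new row has entry $R^{2i}$ in the columns of $E_i$, and $R^{2i-1}$ in the other columns. The resulting square matrix $A_R$ is increasing, so $\per(A_R+\tau J)$ has only real roots by Theorem~\ref{thm:MCP}.

Divide the $i$th new row of $A_R+\tau J$ by $R^{2i}$, and let $R\to\infty$. This row tends to the indicator vector of $E_i$. In a nonzero term of the limiting permanent, the new rows use $|D_l|-d_l$ columns of $D_l$, leaving $d_l$ columns for the rows of $A$. Hence the limit, taken coefficientwise in $\tau$, is
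$$\per_\D(A+\tau J)\prod_l(|D_l|-d_l)!.$$
This polynomial is nonzero because $\per_\D(J)>0$, and so its roots are real by Hurwitz's theorem.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:pencil}
Let $P$ and $Q$ be nonnegative matrices of the same size, with $P$ increasing and $Q$ decreasing. Then $\per_\D(P+tQ)$ has only real roots for every constraint $\D$.
\end{theorem}

\begin{proof}
Let $F=\per_\D$, viewed as a polynomial in the entries of the matrix, and let $K$ be the convex set of increasing matrices. By Lemma~\ref{lem:rect}, they satisfy the hypotheses of Lemma~\ref{lem:path}. For $\varepsilon>0$, the matrices $P_\varepsilon=P+\varepsilon J$ and $Q_\varepsilon=Q+\varepsilon J$ have positive entries, and both $P_\varepsilon$ and $-Q_\varepsilon$ belong to $K$. Hence $\per_\D(P_\varepsilon+tQ_\varepsilon)$ has only real roots. Letting $\varepsilon\to0$, Hurwitz's theorem shows that $\per_\D(P+tQ)$ is identically zero or has only real roots.
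\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Column $c$ of $A(\ba,\bb)$ consists of some copies of $b_c$ followed by some copies of $a_c$. By Condition~\eqref{eq:hyp}, the matrix $P=A(\ba,\bb)$ is increasing and the matrix $Q=A(\ba',\bb')$ is decreasing. Lemma~\ref{lem:per} gives
$$B^\D_M(\ba+t\ba',\bb+t\bb')=\per_\D(P+tQ),$$
and Theorem~\ref{thm:pencil} applies.
\end{proof}

\subsection{Consequences for labeled trees}

By Corollary~\ref{cor:weights}, the number of descents of a random tree in $\T_M$, chosen with probability proportional to its weight and conditioned on any constraint of positive probability, is distributed as a sum of independent Bernoulli variables. In particular, its distribution is log-concave, and it is asymptotically normal whenever its variance tends to infinity~\cite{Ben}.

Grouping the slots by their first coordinate prescribes the number of children of each vertex. Grouping them by their second coordinate gives the following statement.

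\begin{corollary}\label{cor:kary}
Fix nonnegative integers $e_1,\dots,e_k$ with sum $n-1$. The polynomial that counts, by the number of descents, the labeled $k$-ary trees on $[n]$ with $e_i$ edges in slot $i$ for each $i$ has only real roots. It is a nonnegative linear combination of the polynomials $t^j(1+t)^{n-1-2j}$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:weights} with all the weights equal to $1$, and with $D_i=\{(p,i):p\in[n]\}$ and $d_i=e_i$. Replacing each label $p$ with $n+1-p$ exchanges ascents and descents, so the coefficients of $t^j$ and $t^{n-1-j}$ agree. Hence the nonzero roots other than $-1$ come in pairs $-\lambda,-1/\lambda$ with $\lambda>0$. Each pair contributes a factor $(1+t)^2+(\lambda+\lambda^{-1}-2)t$, where $\lambda+\lambda^{-1}\ge2$, and the second claim follows by expanding the product.
\end{proof}

Weights equal to zero are allowed in Corollary~\ref{cor:weights}, so it applies to every family obtained by forbidding ascents or descents in some slots. This includes the binary trees counted by the regions of the braid, Linial and Shi arrangements. In the Linial case, where left children must be smaller and right children must be larger than their parents, it strengthens the $\gamma$-nonnegativity of the distribution of right edges proved in~\cite{GGT}.

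\section{Stability}\label{sec:stable}

\subsection{Two stable polynomials}

Let
$$E(x,y;w)=\sum_{r\ge1}\frac{w^r}{r!}\sum_{\sigma}x^{\asc(\sigma)-1}y^{\des(\sigma)-1},$$
where $\sigma$ ranges over the permutations of $[r]$. The inner sum is the homogeneous Eulerian polynomial of degree $r-1$, and it is symmetric in $x$ and $y$. In this notation, Elizalde~\cite[Sec.~4.2]{Eli} proves that the series $Z=\sum_{n\ge1}\oP^{(k)}_n(q,t,u)z^n/n!$ satisfies
\begin{equation}\label{eq:Eli}
Z=qt\,E\big(q,t;z(u+Z)^{k-1}\big).
\end{equation}

\begin{lemma}\label{lem:bridge}
Let $F_n(x,y,s)$ be obtained from $B^{(k)}_n$ by setting $a_k=x$, $b_k=y$, and $a_i=b_i=s$ for $i<k$. Then
$$\oP^{(k)}_n(q,t,u)=(qtu^{k-1})^n\,F_n(1/t,1/q,1/u).$$
\end{lemma}

\begin{proof}
Starting from the root of a $k$-ary tree, follow the edges in slot $k$ for as long as possible, and delete them. This cuts the tree into a sequence of pieces, each consisting of a vertex with $k-1$ possibly empty subtrees. For a fixed set of $r$ pieces, the weights of the deleted edges depend only on the order of the $r$ roots, and their sum over all orders is the homogeneous Eulerian polynomial. Therefore $Y=\sum_{n\ge1}F_n(x,y,s)z^n/n!$ satisfies
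$$Y=E\big(x,y;z(1+sY)^{k-1}\big),$$
and this equation determines $Y$. By homogeneity, $qt\,E(q,t;w)=E(1/t,1/q;qtw)$, so Equation~\eqref{eq:Eli} can be written as
$$Z=E\big(1/t,1/q;\,qtu^{k-1}z\,(1+Z/u)^{k-1}\big).$$
Comparing the two equations proves the lemma.
\end{proof}

For $k=2$ and $q=u=1$ we get $\oQ_n(t)=t^nB_n(1,1,1/t,1)$, which is Equation~\eqref{eq:QB}. In particular, the quasi-Stirling permutations with $n$ descents are counted by $B_n(1,1,0,1)$, which is also the number of regions of the Shi arrangement~\cite{GGT}.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
For the first statement, consider the square matrix with rows indexed by $[|C|]$ whose entry in row $j$ and column $(p,i)$ is $0$ if $j<p$, and $1$ otherwise. It is increasing, and its rows $j\ge n$ consist of ones. Add $z_c$ to every entry of column $c$, and let $b_c=z_c/(z_c+1)$. Taking out a factor $z_c+1$ from each column and using Lemma~\ref{lem:per}, we find that the permanent equals
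$$(|C|-n+1)!\;B_M(\one,\bb)\prod_{c\in C}(z_c+1).$$
The map $z\mapsto z/(z+1)$ sends the upper half-plane onto itself, so $B_M(\one,\bb)$ is stable by Theorem~\ref{thm:MCP}.

For the second statement, let $x,y,s$ be arbitrary real numbers. The matrix that Lemma~\ref{lem:per} associates with $F_n(x,y,s)$ is increasing if $x\ge y$, and decreasing if $x\le y$. By Lemma~\ref{lem:rect}, we can apply Lemma~\ref{lem:path} to $F_n$ with $K=\R^3$. Every point whose three coordinates have positive imaginary part can be written as $P+tQ$, with $P$ and $Q$ positive and $t$ non-real: let $Q$ be its imaginary part, and let $t=i-\lambda$ for large $\lambda>0$. Thus $F_n$ does not vanish at such a point, nor at its complex conjugate. Since inversion exchanges the upper and lower half-planes, Lemma~\ref{lem:bridge} shows that $\oP^{(k)}_n$ is stable.
\end{proof}

\subsection{Gessel's polynomial is not stable}

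We use Gessel's functional equation, see~\cite[Eq.~(1.2)]{GGT}. In our notation, it states that $Y=\sum_{n\ge1}B_n(a_1,b_1,a_2,b_2)z^n/n!$ satisfies
\begin{equation}\label{eq:Gessel}
\frac{(1+a_1Y)(1+b_2Y)}{(1+a_2Y)(1+b_1Y)}=\exp\Big(\big[(a_1b_2-a_2b_1)Y+a_1+b_2-a_2-b_1\big]z\Big).
\end{equation}
Fix $\delta\in(0,1)$, and write $\rho=1-\delta^2$. With $\tau=t+1+\delta$, the polynomial in Theorem~\ref{thm:notstable} becomes
$$p_n(\tau)=B_n(\tau+1+\delta,\;\tau-1-\delta,\;\tau-1+\delta,\;\tau+1-\delta).$$

Define polynomials by $G_1(x)=x$ and $G_{n+1}(x)=\frac1n(x^2-1)G_n'(x)$. Then $G_n$ is monic of degree $n$, and it has the same parity as $n$. Differentiating the partial fraction expansion of $\coth w$ gives
\begin{equation}\label{eq:coth}
G_n(\coth w)=\sum_{l\in\mathbb Z}\frac1{(w+i\pi l)^n}\qquad\text{for }n\ge2.
\end{equation}

\begin{lemma}\label{lem:pn}
Let $n\ge2$, and let $g_j$ be the coefficient of $v^j$ in the Laurent polynomial $G_n\big(\frac12(v+\rho/v)\big)$. Then
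$$p_n(\tau)=2^n(n-1)!\sum_{j=1}^n\binom{n+j}{j-1}g_j\,\tau^{j-1}.$$
\end{lemma}

\begin{proof}
Put $v=\tau+1/Y$. With our values of the parameters, Equation~\eqref{eq:Gessel} reads
$$\frac{v^2+2v+\rho}{v^2-2v+\rho}=\exp\Big(\frac{4vz}{v-\tau}\Big).$$
Write the left-hand side as $e^{2w}$, where $w$ is analytic and vanishes at $v=\infty$. Then
$$z=\frac{(v-\tau)w}{2v},\qquad \coth w=\frac12\Big(v+\frac\rho v\Big).$$
By Lagrange inversion, $p_n(\tau)$ is $(n-1)!$ times the residue of $z^{-n}\,dY$ at $Y=0$. Changing the variable to $v$ and expanding at infinity, we get
$$p_n(\tau)=2^n(n-1)!\;[v^{-1}]\,\frac{v^n\,w^{-n}}{(v-\tau)^{n+2}}
=2^n(n-1)!\sum_{j\ge1}\binom{n+j}{j-1}\tau^{j-1}\,[v^j]\,w^{-n}.$$
By Equation~\eqref{eq:coth}, the difference $G_n(\coth w)-w^{-n}$ is analytic at $w=0$. Its expansion at $v=\infty$ therefore contains no positive powers of $v$, and so $[v^j]\,w^{-n}=g_j$ for $j\ge1$.
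\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notstable}]
Write $n=2e+h$ with $h\in\{1,2\}$. Since $g_j=0$ unless $j\equiv n\pmod 2$, and $g_n>0$, Lemma~\ref{lem:pn} shows that $p_n(\tau)=\tau^{h-1}\phi(\tau^2)$, where $\phi$ has degree $e$ and positive leading coefficient, and $\phi(0)$ is a positive multiple of $g_h$. If $p_n$ has only real roots, then the roots of $\phi$ are nonnegative, and hence $(-1)^eg_h\ge0$. It suffices to find $\rho\in(0,1)$ for which
\begin{equation}\label{eq:sign}
(-1)^eg_h<0.
\end{equation}

For $n=9$, we have $e=4$ and $h=1$, and the recurrence gives
$$G_9(x)=x^9-3x^7+\frac{16}5x^5-\frac{88}{63}x^3+\frac{62}{315}x.$$
Writing $s=\rho/4$, the coefficient of $v$ in $\big(\frac12(v+\rho/v)\big)^{2m+1}$ is $\frac12\binom{2m+1}{m}s^m$, so
$$2g_1=126s^4-105s^3+32s^2-\frac{88}{21}s+\frac{62}{315}.$$
For $\delta=2/3$ we have $s=5/36$, and this expression equals $-1087/466560$. Thus Inequality~\eqref{eq:sign} holds.

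Now let $n$ be large. For $x\in(-1,1)$, taking $w=\artanh x+i\pi/2$ in Equation~\eqref{eq:coth} yields
$$\Big(\frac\pi2\Big)^nG_n(x)=\sum_{l\text{ odd}}\Big(\frac2\pi\artanh x+il\Big)^{-n}.$$
Set $x=\pi y/(2n)$ with $y\in[-6,6]$, so that $\frac2\pi\artanh x=y/n+O(n^{-3})$. The terms with $|l|\ge3$ contribute $O(3^{-n})$. The term $l=1$ equals $i^{-n}e^{iy}+o(1)$, and the term $l=-1$ is its conjugate. Therefore, uniformly in $y$,
\begin{equation}\label{eq:cos}
(-1)^e\Big(\frac\pi2\Big)^nG_n\Big(\frac{\pi y}{2n}\Big)=2\cos\Big(y-\frac{h\pi}2\Big)+o(1).
\end{equation}
Choose $\rho=r^2$ with $r=3\pi/n$, which is less than $1$ for $n\ge10$. Extracting the coefficient $g_h$ on the circle $v=re^{i\theta}$ gives
$$r^hg_h=\frac1\pi\int_0^\pi G_n(r\cos\theta)\cos(h\theta)\,d\theta.$$
Combining this with Equation~\eqref{eq:cos}, we obtain
$$(-1)^e\Big(\frac\pi2\Big)^nr^hg_h=\frac2\pi\int_0^\pi\cos\Big(6\cos\theta-\frac{h\pi}2\Big)\cos(h\theta)\,d\theta+o(1)=2J_h(6)+o(1),$$
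where $J_h$ is the Bessel function of the first kind. Since $J_1(6)\approx-0.277$ and $J_2(6)\approx-0.243$ are both negative, Inequality~\eqref{eq:sign} holds for all sufficiently large $n$.

Finally, a real polynomial with non-real roots has a root with positive imaginary part. At such a root, all four arguments of $B_n$ lie in the upper half-plane, so $B_n$ is not stable.
\end{proof}

\section{Further directions}\label{sec:further}

Homogeneous stable polynomials with nonnegative coefficients belong to the larger class of Lorentzian polynomials of Br\"and\'en and Huh~\cite{BH}. Theorem~\ref{thm:notstable} does not exclude that Gessel's polynomials lie in this class, and we have not been able to decide whether they do.

\begin{problem}
Is $B^{(k)}_n$ Lorentzian for all $n$ and $k$?
\end{problem}

A positive answer would show that, for $k$-ary trees without constraints and with weights depending only on the slot number, the coefficients in Theorem~\ref{thm:main} remain log-concave when Condition~\eqref{eq:hyp} is dropped.

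The proof of Corollary~\ref{cor:kary} shows that certain coefficients are nonnegative without saying what they count.

\begin{problem}
Find a set of labeled $k$-ary trees counted by the coefficient of $t^j(1+t)^{n-1-2j}$ in Corollary~\ref{cor:kary}.
\end{problem}

Finally, the first part of Theorem~\ref{thm:stable} gives all the opening ascents the same weight, whereas Corollary~\ref{cor:weights} allows arbitrary weights but uses a single variable.

\begin{problem}
For which nonnegative vectors $\ba$ is $B_M(\ba,\bb)$ stable in the variables $b_c$?
\end{problem}

\end{document}
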